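\documentclass{article}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\LL}{{\sf L}}
\newcommand{\Lb}{\overline{\sf L}}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\Hle}{\mathbf{H}_{\leq\mu}}
\newcommand{\Hdom}{\mathbf{H}_{\lesssim\mu}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\title{Right processes from the superposition principle:\\ A short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Beznea, C\^{i}mpean and R\"ockner recently showed that a probability solution of a Fokker-Planck equation which enjoys a restricted uniqueness property is the family of time marginals of a right process on a large subset of space-time. We give a short proof of their theorem. The Hahn-Banach theorem converts restricted uniqueness into a single integrable function $V$ such that, from every starting point, at most one solution of the martingale problem integrates $V$. The state space is the set of points from which such a solution exists, and the strong Markov property follows by the classical conditioning argument. Neither Dirichlet forms nor extensions of resolvents are needed. The proof also removes all the regularity assumptions of the original theorem: ellipticity, Sobolev regularity, absolute continuity, and continuity in total variation at time zero.
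\end{abstract}

\section{Introduction}

Consider a weakly continuous curve $(\mu_t)_{t\geq0}$ of probability measures on $\R^d$ which solves the Fokker-Planck equation
\begin{equation}\label{eq:FP}
\frac{d}{dt}\mu_t=\LL_t^*\mu_t,\qquad
\LL_t:=\sum_{i=1}^d b_i(t,x)\,\partial_{x_i}+\frac12\sum_{i,j=1}^d a_{ij}(t,x)\,\partial_{x_i}\partial_{x_j},
\end{equation}
with Borel coefficients. Under a global integrability condition, the superposition principle \cite{Am04,Fi08,Tr16,BRS21} lifts this curve to a solution of the martingale problem for $(\LL_t)$. Nonlinear equations are reduced to this case by freezing the solution in the coefficients \cite{BaRo20}.

If \eqref{eq:FP} has uniqueness among the solutions bounded by a multiple of $(\mu_t)$, then the lifted process has the simple Markov property; see \cite{Tr16,ReRo}. The usual proof of the strong Markov property does not apply, because conditioning at a stopping time leads out of this class of solutions. The problem was solved by Beznea, C\^{i}mpean and R\"ockner \cite[Theorems 2.12 and 2.15]{BCR}, who constructed a right process on a subset of space-time carrying every $\delta_t\otimes\mu_t$. They start from the processes on bounded time intervals provided by Stannat's theory of generalized Dirichlet forms \cite{St04}, pass to the limit inside the saturation of a resolvent, and reach time zero by parabolic estimates and a further extension of the process. Besides uniqueness, this route requires local ellipticity, local square integrability of $b$, Sobolev regularity of $a$ and of the square root of the density of $\mu_t$, and continuity in total variation at $t=0$. We know of no other proof. Our aim is the following.

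\medskip
$\bullet\quad$ {\it We prove all the conclusions of \cite[Theorems 2.12 and 2.15]{BCR} by a direct argument, assuming only restricted uniqueness and local integrability of the coefficients (Theorem \ref{thm:main}).}

\medskip
The idea is to trade the given uniqueness class for one that is stable under conditioning. Write $\Lb:=\partial_t+\LL_t$ and $\mb:=\mu_t(dx)\,dt$. There are three parts.
\begin{enumerate}
\item[I] A bounded function $h$ orthogonal to the range of $\Lb$ gives a second solution $(1+\varepsilon h)\mu$. So the range of $\Lb$ is dense in $L^1(\mb)$.
\item[II] Hence, for countably many test functions $f_k$, there are test functions $\varphi_{k,n}$ and one $V\in L^1(\mb)$ with $|f_k+\Lb\varphi_{k,n}|\leq2^{-n}V$ {\it everywhere}. If a space-time solution $X$ of the martingale problem starts at a point $z$ and satisfies $\EE\int_0^\infty V(X(t))\,dt<\infty$, then
\[
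\EE\int_0^\infty f_k(X(t))\,dt=\lim_n\varphi_{k,n}(z).
\]
This yields uniqueness of such solutions for every $z$.
\item[III] Finiteness of $\EE\int_0^\infty V(X(t))\,dt$ survives conditioning at stopping times. Therefore these solutions are strong Markov and never leave the set $E$ of their possible starting points. The lift of $(\mu_t)$ is one of them, so $E$ is large.
\end{enumerate}
Time zero plays no special role, and no exceptional set has to be removed afterwards.

\medskip
Most of the ingredients have a history.

\medskip
$\circ\quad$ That a dense range implies uniqueness for Fokker-Planck equations is \cite[Theorem 2.1]{BDR11}. The converse in part I is the classical argument relating extremality to density in $L^1$ \cite{Do64}. Restricted uniqueness was identified with extremality in \cite[Lemma 3.5]{ReRo}.

\medskip
$\circ\quad$ The passage from uniqueness to measurability and to the strong Markov property is that of Stroock and Varadhan \cite[Chapter 6]{SV79}; see also \cite[Section 4.4]{EK86}. Summing the errors of a fast approximation is familiar from the construction of quasi-continuous versions \cite[Section 2.1]{FOT11}. What seems to be new is the use of this sum to define a uniqueness class.

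\medskip
$\circ\quad$ Since the coefficients are only locally integrable, we apply the superposition principle on a compactification of $\R^d$. This idea is due to Ambrosio, Colombo and Figalli \cite[Section 5]{ACF17} for $a=0$, and images of solutions under smooth maps are used in \cite[Appendix A]{Tr16}. Excluding explosion by uniqueness among sub-probability solutions is taken from \cite{BCR}.

\medskip
Section \ref{s:linear} contains the statement and the proof. Section \ref{s:nonlinear} records the consequence for nonlinear equations. Section \ref{s:tools} states the textbook facts that we use. Apart from these, our only input is Trevisan's superposition principle; no result of \cite{BCR} enters the proof.

\section{Right processes for linear time-dependent Fokker-Planck equations}\label{s:linear}

Put $S:=[0,\infty)\times\R^d$ and $S_N:=[0,N)\times\R^d$. Functions in $C_c^k(S)$ or $C_c^k(S_N)$ need not vanish at $t=0$, and functions on $S_N$ are extended to $S$ by zero. We write $\nu(f):=\int f\,d\nu$, and $\mathcal P(F)$ denotes the set of probability measures on $F$. The coefficients $b:S\to\R^d$ and $a:S\to\R^{d\times d}$ are Borel, and $a$ is symmetric and non-negative definite.

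\begin{defi}
Let $0\leq s<N\leq\infty$. A family $(\nu_t)_{t\in[s,N)}$ of sub-probabilities on $\R^d$ is a {\rm solution} on $[s,N)$ if it is Borel in $t$, the function $\|a\|+\|b\|$ is $\nu_t(dx)\,dt$-integrable on compact subsets of $[s,N)\times\R^d$, and
\begin{equation}\label{eq:sol}
\nu_t(f)=\nu_s(f)+\int_s^t\nu_r(\LL_rf)\,dr,\qquad t\in[s,N),\ f\in C_c^\infty(\R^d).
\end{equation}
It is a {\rm probability solution} if every $\nu_t$ has mass one.
\end{defi}

This is the usual integrated form of the notion of vaguely continuous distributional solution to \eqref{eq:FP}. Probability solutions are weakly continuous.

We fix a probability solution $\mu=(\mu_t)_{t\geq0}$ and put $\mb:=\mu_t(dx)\,dt$ on $S$. A family $(\nu_t)$ is called {\it dominated} if there is a constant $c$ such that $\nu_t\leq c\mu_t$ for all $t$. A dominated solution is tight on bounded time intervals, so it is weakly continuous as well.

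\subsection{The superposition principle and restricted uniqueness}

A continuous $\R^d$-valued process $(Z(t))_{t\in[s,N)}$ {\it solves the martingale problem on $[s,N)$} if
\begin{equation}\label{eq:MP}
\varphi(t,Z(t))-\int_s^t\Lb\varphi(r,Z(r))\,dr
\end{equation}
is a martingale in the natural filtration of $Z$ for each $\varphi\in C_c^\infty((0,\infty)\times\R^d)$. The next theorem holds in any dimension, and we shall apply it in dimension $d+1$.

\begin{thm}[{Superposition principle; \cite[Theorem 2.5]{Tr16}}]\label{thm:sp}
Let $(\nu_t)$ be a probability solution on $[0,N)$ such that $\int_0^T\nu_t(\|a(t,\cdot)\|+\|b(t,\cdot)\|)\,dt<\infty$ for all $T<N$. Then there is a continuous process $(Z(t))_{t\in[0,N)}$ with marginals $\nu_t$ for which \eqref{eq:MP}, with $s=0$, is a martingale for all $\varphi\in C_c^\infty(S)$.
\end{thm}

In \cite{Tr16} the time interval is compact. To obtain the form above, apply that result on intervals $[t_n,t_{n+1}]$ with $t_n\uparrow N$, and concatenate the resulting laws conditionally on the positions at the times $t_n$.

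We shall work with the following hypotheses.

\medskip
\noindent$\Hle$\quad For each $N<\infty$, the only solution $(\nu_t)$ on $[0,N)$ with $\nu_0=\mu_0$ and $\nu_t\leq\mu_t$ for all $t$ is $\mu$ itself.

\medskip
\noindent$\Hdom$\quad Condition $\Hle$ holds and, for all $0\leq s<N<\infty$, a dominated probability solution on $[s,N)$ is determined by its value at time $s$.

\subsection{The main result}

The assertions are numbered as in \cite[Theorem 2.12]{BCR}.

\begin{thm}\label{thm:main}
Assume $\Hdom$. Then there are a Borel set $E\subset S$ and a conservative right process $X=(X_1,X_2)$ on $E$, with laws $(\PP_z)_{z\in E}$, filtration $(\cf_t)$, Borel transition function $(P_t)$ and resolvent $(U_\alpha)$, which have the following properties.
\begin{enumerate}
\item[(i.1)] For $1\leq p<\infty$, $(P_t)$ induces a $C_0$-semigroup of Markov contractions on $L^p(\mb)$. Denote its generator by $\Lb_p$ and its resolvent by $(\overline U_\alpha)$. Then $\Lb_1$ is the closure of $(\Lb,C_c^\infty(S))$. In particular, it is a maximal dissipative extension of $(\Lb,C_c^\infty((0,\infty)\times\R^d))$.
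\item[(i.2)] Let $N<\infty$, and let $(T^N_t)$ be a $C_0$-semigroup of contractions on $L^1(S_N,\mb)$ whose generator extends $(\Lb,C_c^\infty((0,N)\times\R^d))$. Suppose that, for $0<\varepsilon<N$ and $t\geq0$,
\begin{equation}\label{eq:causal}
f=0\ \text{ a.e. on }S_N\setminus S_\varepsilon\quad\Longrightarrow\quad T^N_tf=0\ \text{ a.e. on }S_N\setminus S_\varepsilon .
\end{equation}
Then its resolvent satisfies $\overline U^N_\alpha(f|_{S_N})=\overline U_\alpha(f1_{S_N})|_{S_N}$ for $f\in L^p(\mb)$ and $\alpha>0$.
\item[(ii.1)] $\mu_s(\{x:(s,x)\in E\})=1$ for every $s\geq0$. In particular, $\mb(S\setminus E)=0$.
\item[(ii.2)] $P_tf$ is finely continuous for $f\in C_b(S)$. For $\alpha>0$ and Borel $0\leq f\in L^p(\mb)$, the function $U_\alpha f$ is a finely continuous version of $(\alpha-\Lb_p)^{-1}f$.
\item[(ii.3)] The paths of $X$ are continuous in the Euclidean topology.
\item[(ii.4)] For $(s,x)\in E$, $\PP_{s,x}$-a.s.\ $X_1(t)=s+t$ for all $t\geq0$. For all $s,t\geq0$, the law of $X_2(t)$ under $\PP_{\delta_s\otimes\mu_s}$ is $\mu_{s+t}$.
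\item[(ii.5)] For $z\in E$ and $f\in C_c^2(S)$ we have $\EE_z\int_0^\infty|\Lb f|(X(r))\,dr<\infty$, and
\begin{equation}\label{eq:M}
M^f(t):=f(X(t))-f(X(0))-\int_0^t\Lb f(X(r))\,dr
\end{equation}
is a continuous $(\cf_t)$-martingale under $\PP_z$.
\item[(ii.6)] Let $0\leq s<N<\infty$ and let $\nu_s\leq c\mu_s$ be a probability measure. Under $\PP_{\delta_s\otimes\nu_s}$, the process $(X_2(t-s))_{t\in[s,N)}$ is, in law, the only solution of the martingale problem on $[s,N)$ with initial law $\nu_s$ and dominated marginals. Its marginals form the only dominated probability solution on $[s,N)$ starting from $\nu_s$.
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with \cite{BCR}]\rm
In \cite{BCR} one has $\mu_t=u(t,x)\,dx$, and domination is expressed by an a.e.\ inequality between densities on space-time. For vaguely continuous curves this is equivalent to domination at every time. Thus the hypothesis $\mathbf H_{\lesssim u}$ of that paper implies $\Hdom$.

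Assertion (i) there compares $\overline U_\alpha$ with the resolvents of Stannat's semigroups. As recalled in \cite[Theorem 2.10]{BCR}, these are contraction semigroups whose generators extend $(\Lb,C_c^\infty((0,N)\times\R^d))$, and they are of evolution type: $T^N_tf(s,\cdot)$ depends only on $f(s+t,\cdot)$. So they satisfy \eqref{eq:causal}, and (i.2) applies to them. Finally, we allow $s=0$ throughout.

Hence Theorem \ref{thm:main} contains both Theorem 2.12 and Theorem 2.15 of \cite{BCR}, without their assumptions $\mathbf H^{\sqrt u}_{a,b}$ and $\mathbf H_0^{\sf TV}$.
\end{rem}

\begin{rem}\rm
Condition $\Hle$ is automatic under the growth condition of \cite{BRS21}, that is, when $(|\langle b,x\rangle|+\|a\|)/(1+|x|)^2$ is $\mb$-integrable on each $S_N$. Indeed, test \eqref{eq:sol} with $\kappa(|x|^2/R^2)$, where $\kappa\in C_c^\infty(\R)$ equals one near $0$, and let $R\to\infty$. This shows that dominated solutions have constant mass.
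\end{rem}

\subsection{Proof of the main result}

\subsubsection{Three lemmas}

The first lemma is there only because we do not assume global integrability. If $a$ and $b$ are $\mb$-integrable on each $S_N$, it reduces to Theorem \ref{thm:sp} and the preceding remark.

\begin{lem}\label{lem:lift}
Assume $\Hle$.
\begin{enumerate}
\item[(a)] Every solution $(\nu_t)$ on $[0,N)$ with $\nu_t\leq\mu_t$ for all $t$ has constant mass.
\item[(b)] There is a continuous process $(Z(t))_{t\geq0}$ with marginals $\mu_t$ for which \eqref{eq:MP}, with $s=0$, is a martingale for all $\varphi\in C_c^\infty(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Compactification.} For $k\geq1$ take $0\leq\chi_k\in C_c^\infty(\R^d)$, strictly positive on $\{|x|\leq k\}$, and let $\Psi_k(x):=\chi_k(x)\,(1,x)\in\R^{1+d}$. Multiplying $\chi_k$ by a small constant, we arrange that
\[
\|\Psi_k\|_{C^2}\Big(1+\int_{[0,k]\times\operatorname{supp}\chi_k}(\|a\|+\|b\|)\,d\mb\Big)\leq2^{-k}.
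\]
Then $\Psi:=\sum_k\Psi_k$ converges in $C_b^2$, and $\Psi(x)=\chi(x)(1,x)$ with $\chi>0$. The map $\Psi$ vanishes at infinity and has the left inverse $\pi(y_0,y'):=y'/y_0$. In particular $\Psi(\R^d)\cup\{0\}$ is compact.

The first and second derivatives of $\Psi$ and of its partial sums $\Psi^{(n)}$ are bounded by $\rho:=\sum_k\|\Psi_k\|_{C^2}1_{\operatorname{supp}\chi_k}\leq1$, and $\rho(\|a\|+\|b\|)$ is $\mb$-integrable on $S_T$ for each $T<\infty$. Define an operator $\widehat\LL_t$ on $\R^{1+d}$ by the coefficients
\[
\widehat b(t,\Psi(x)):=\LL_t\Psi(x),\qquad \widehat a(t,\Psi(x)):=D\Psi(x)\,a(t,x)\,D\Psi(x)^{\top},
\]
both set to zero outside $\Psi(\R^d)$. The chain rule gives $(\widehat\LL_tg)\circ\Psi=\LL_t(g\circ\Psi)$.

{\it Lifting and killing.} Let $(\nu_t)$ be as in (a), with $N\leq\infty$. For $g\in C_c^\infty(\R^{1+d})$, equation \eqref{eq:sol} holds for $f=g\circ\Psi^{(n)}-g(0)\in C_c^\infty(\R^d)$, and $|\LL_tf|\leq C_g\,\rho(\|a\|+\|b\|)$. By dominated convergence it also holds for $f=g\circ\Psi-g(0)$. This says that
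\[
\widehat\nu_t:=\nu_t\circ\Psi^{-1}+(1-\nu_t(\R^d))\,\delta_0
\]
is a probability solution for $(\widehat\LL_t)$. Theorem \ref{thm:sp} applies to it and gives a continuous process $Y$. Its marginals, and hence its paths, are carried by the compact set $\Psi(\R^d)\cup\{0\}$. Let $\zeta:=\inf\{t\geq 0:Y(t)=0\}$, and $Z(t):=\pi(Y(t))$ for $t<\zeta$.

Given $\varphi\in C_c^\infty(S)$, choose $\kappa\in C_c^\infty((0,\infty))$ with $\kappa(\chi(x))=1$ for $(t,x)\in\operatorname{supp}\varphi$. The function $g(t,y):=\kappa(y_0)\varphi(t,\pi(y))$, extended by zero to $y_0\leq0$, is smooth with compact support. It satisfies $g(t,\Psi(x))=\varphi(t,x)$ and $g(t,0)=0$. Stopping the martingale associated with $g$ at $\zeta$, we find that
\begin{equation}\label{eq:killed}
\varphi(t,Z(t))1_{\{t<\zeta\}}-\int_0^{t\wedge\zeta}\Lb\varphi(r,Z(r))\,dr,\quad t<N,\qquad\text{is a martingale.}
\end{equation}
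Taking expectations, we see that $\lambda_t:=\PP(Z(t)\in\cdot\,,\,t<\zeta)$ is a solution. By construction,
\[
\lambda_0=\nu_0,\qquad\lambda_t\leq\nu_t,\qquad\lambda_t(\R^d)\leq\nu_0(\R^d).
\]

{\it No mass is lost.} Apply the same construction to the solution $\nu':=\mu-\nu$, obtaining $\lambda'$. The solution $\lambda+\lambda'$ is bounded by $\mu$ and starts from $\mu_0$, so it equals $\mu$ by $\Hle$. Hence $\lambda=\nu$ and $\lambda'=\nu'$. It follows that $\nu_t(\R^d)\leq\nu_0(\R^d)$ and $1-\nu_t(\R^d)\leq1-\nu_0(\R^d)$, which is (a). For $\nu=\mu$ and $N=\infty$ we get $\PP(t<\zeta)=1$ for all $t$, and (b) follows from \eqref{eq:killed}.
\end{proof}

\begin{lem}[Dense range]\label{lem:dense}
Assume $\Hdom$. For $N<\infty$ and $\alpha\geq0$, the space $(\alpha-\Lb)C_c^\infty(S_N)$ is dense in $L^1(S_N,\mb)$.
\end{lem}

\begin{proof}
Since $(\alpha-\Lb)(e^{\alpha t}\varphi)=-e^{\alpha t}\,\Lb\varphi$, it suffices to treat $\alpha=0$. Let $h$ be Borel, with $|h|\leq1$ and $\mb(h\,\Lb\varphi)=0$ for all $\varphi\in C_c^\infty(S_N)$. By the Hahn-Banach theorem, we have to show that $h=0$ $\mb$-a.e.\ on $S_N$. Put $m_t:=\frac12(1+h(t,\cdot))\mu_t$ and
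\[
\nu_t(f):=\tfrac12\mu_0(f)+\int_0^tm_r(\LL_rf)\,dr,\qquad t<N,\ f\in C_c^\infty(\R^d).
\]
For $g\in C_c^\infty([0,N))$, the equation for $\mu$ and the orthogonality of $h$ to $\Lb(gf)$ give
\[
\int_0^N\big(g'(t)\,m_t(f)+g(t)\,m_t(\LL_tf)\big)\,dt=-\tfrac12g(0)\mu_0(f).
\]
Integrating by parts, we obtain $\nu_t(f)=m_t(f)$ for a.e.\ $t$. If $f\geq0$, then $0\leq\nu_t(f)\leq\mu_t(f)$ for a.e.\ $t$, and by continuity for all $t$. So each $\nu_t$ is a measure bounded by $\mu_t$. Using countably many $f$, we get $\nu_t=m_t$ for a.e.\ $t$, and therefore $\nu$ is a solution.

By Lemma \ref{lem:lift}(a), $2\nu$ is a probability solution. It is dominated and starts from $\mu_0$. Thus $2\nu=\mu$ by $\Hdom$, that is, $h=0$ a.e.
\end{proof}

The third lemma is the standard induction of \cite[Theorem 4.4.2]{EK86} and \cite[Lemma 2.12]{Tr16}.

\begin{lem}\label{lem:ind}
Let $N\leq\infty$, and for $s\in[0,N)$ let $\mathcal C_s$ be a set of laws on $C([s,N);\R^d)$. Assume the following for all $s\leq t<N$.
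\begin{enumerate}
\item[(a)] If $Q\in\mathcal C_s$, and $G$ is an event determined by the path up to time $t$ with $Q(G)>0$, then the law under $Q(\,\cdot\mid G)$ of the path restricted to $[t,N)$ belongs to $\mathcal C_t$.
\item[(b)] Laws in $\mathcal C_s$ with the same marginal at time $s$ have the same marginal at time $t$.
\end{enumerate}
Then two laws $Q,Q'\in\mathcal C_s$ with the same marginal at time $s$ are equal.
\end{lem}

\begin{proof}
Suppose that $Q$ and $Q'$ have the same joint law at times $t_1<\dots<t_n$; for $n=1$ this is (b). Let $G$ be an event determined by the positions at these times, with $Q(G)=Q'(G)>0$. By (a), conditioning on $G$ gives two elements of $\mathcal C_{t_n}$, and they have the same marginal at $t_n$. By (b), they have the same marginal at any $t_{n+1}>t_n$. So the joint laws at $t_1,\dots,t_{n+1}$ agree.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

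\noindent{\bf Step 1: The function $V$ and the admissible laws.}
Fix a sequence $(f_k)_{k\geq1}$ in $C_c^\infty(S)$ such that each $f\in C_c^2(S)$ is a $C^2$-limit of functions $f_k$ supported in a common compact set. This sequence determines Radon measures on $S$. By Lemma \ref{lem:dense} there are $\varphi_{k,n}\in C_c^\infty(S)$ with $\mb(|f_k+\Lb\varphi_{k,n}|)\leq4^{-k-n}$. By local integrability there is a continuous $w>0$ on $S$ with $w(1+\|a\|+\|b\|)\in L^1(\mb)$. Define $V:S\to(0,\infty]$ by
\[
V:=w\,(1+\|a\|+\|b\|)+\sum_{k,n\geq1}2^n\,|f_k+\Lb\varphi_{k,n}| .
\]
Then $\mb(V)<\infty$. At every point of $S$ we have
\begin{equation}\label{eq:V}
|f_k+\Lb\varphi_{k,n}|\leq2^{-n}V\qquad\text{and}\qquad|\Lb f|\leq C_K\|f\|_{C^2}V,
\end{equation}
the latter for $f\in C^2_c(S)$ supported in a compact set $K$.

Let $\Omega$ be the set of continuous paths $\omega=(\omega_1,\omega_2):[0,\infty)\to S$ such that
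\[
\omega_1(t)=\omega_1(0)+t\quad\text{for all }t,\qquad A(\omega):=\int_0^\infty V(\omega(t))\,dt<\infty .
\]
It is a Borel subset of $C([0,\infty);S)$, stable under the shifts $\theta_t$. Let $X$ be the coordinate process and $(\cf^0_t)$ its natural filtration. For $Q\in\mathcal P(\Omega)$, let $(\cf^Q_t)$ be the usual (completed, right-continuous) augmentation. For $f\in C_c^2(S)$ supported in $K$, the process $M^f$ of \eqref{eq:M} is continuous, and
\begin{equation}\label{eq:bound}
\sup_t|M^f(t)|\leq\|f\|_{C^2}\,(2+C_KA).
\end{equation}

Let $\mathcal H$ be the countable set of random variables $1_B\,(M^{f_k}(t)-M^{f_k}(r))$, where $k\geq1$, the times $0\leq r<t$ are rational, and $B$ runs through a countable algebra generating $\cf^0_r$. We call $Q\in\mathcal P(\Omega)$ {\it admissible} if
\begin{equation}\label{eq:adm}
\EE_Q[A]<\infty\qquad\text{and}\qquad\EE_Q[H]=0\quad\text{for all }H\in\mathcal H.
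\end{equation}
In this case $M^f$ is an $(\cf^Q_t)$-martingale for every $f\in C_c^2(S)$. This follows from a monotone class argument in $B$ and from dominated convergence, based on \eqref{eq:bound}, as we approximate $f$ in $C^2$ and the times $r,t$ from the right.

Let $Q$ be admissible and let $\tau$ be a bounded $(\cf_t^Q)$-stopping time. We have $A\circ\theta_\tau\leq A$ and $M^f(t)\circ\theta_\tau=M^f(\tau+t)-M^f(\tau)$, and $\theta_\tau^{-1}B\in\cf^Q_{\tau+r}$ for $B\in\cf_r^0$. Hence, by optional stopping,
\begin{equation}\label{eq:stable}
\EE_Q[A\circ\theta_\tau]<\infty\qquad\text{and}\qquad\EE_Q[H\circ\theta_\tau\mid\cf^Q_\tau]=0\quad\text{for all }H\in\mathcal H.
\end{equation}

\medskip
\noindent{\bf Step 2: Uniqueness.}
{\it For any $s\geq0$ and any $\nu\in\mathcal P(\R^d)$, at most one admissible law has initial distribution $\delta_s\otimes\nu$.}

Let $Q$ be such a law and let $\varphi\in C_c^\infty(S)$. Since $X_1(t)\geq t$, the variable $\varphi(X(t))$ vanishes identically for large $t$. Therefore $\EE_Q\int_0^\infty\Lb\varphi(X(t))\,dt=-\nu(\varphi(s,\cdot))$. Taking $\varphi=\varphi_{k,n}$ and using \eqref{eq:V}, we get
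\[
\Big|\,\EE_Q\int_0^\infty f_k(X(t))\,dt-\nu(\varphi_{k,n}(s,\cdot))\Big|\leq2^{-n}\,\EE_Q[A]\xrightarrow[n\to\infty]{}0 .
\]
So $s$ and $\nu$ determine the Radon measure $f\mapsto\int_0^\infty\EE_Q[f(s+t,X_2(t))]\,dt$. They therefore determine the law of $X_2(t)$ for a.e.\ $t$, and by continuity of paths for all $t$.

Now apply Lemma \ref{lem:ind} with $N=\infty$, taking for $\mathcal C_s$ the laws of $(X_2(t-s))_{t\geq s}$ under the admissible $Q$ with $X_1(0)=s$ a.s. We have just checked (b), and (a) follows from \eqref{eq:stable} with deterministic $\tau$.

\medskip
\noindent{\bf Step 3: The state space.}
Define
\[
E:=\{z\in S:\ \text{some admissible law has initial distribution }\delta_z\},
\]
and for $z\in E$ let $\PP_z$ be this law. {\it The set $E$ and the map $z\mapsto\PP_z$ are Borel.}

Indeed, \eqref{eq:adm} consists of countably many Borel conditions on $Q$, and the Dirac masses form a closed subset of $\mathcal P(S)$. So the admissible laws with a Dirac initial distribution form a Borel subset of $\mathcal P(\Omega)$. The map sending such a law to its starting point is Borel, and it is injective by Step 2. The Lusin-Souslin theorem (Theorem \ref{thm:tools}(a)) gives the claim.

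\medskip
\noindent{\bf Step 4: The strong Markov property.}
{\it If $Q$ is admissible, then $Q$-a.s.\ $X(t)\in E$ for all $t\geq0$. For every bounded $(\cf_t^Q)$-stopping time $\tau$ and bounded Borel $F$ on $\Omega$,}
\begin{equation}\label{eq:SMP}
\EE_Q[F\circ\theta_\tau\mid\cf^Q_\tau]=\EE_{X(\tau)}[F]\qquad Q\text{-a.s.}
\end{equation}

Let $(Q_\omega)$ be a regular conditional distribution of $\theta_\tau$ given $\cf^Q_\tau$; it exists because $\Omega$ is a standard Borel space. Since $\mathcal H$ is countable, \eqref{eq:stable} shows that $Q_\omega$ is admissible for $Q$-a.e.\ $\omega$. Since $X(0)\circ\theta_\tau=X(\tau)$ is $\cf^Q_\tau$-measurable, $Q_\omega$ starts at the point $X(\tau)(\omega)$ for $Q$-a.e.\ $\omega$. By the definition of $E$ and by Step 2, this means that $X(\tau)\in E$ and $Q_\omega=\PP_{X(\tau)(\omega)}$ a.s. This proves \eqref{eq:SMP}. As $\tau$ is arbitrary and the set $\{(t,\omega):\omega(t)\notin E\}$ is optional, the section theorem (Theorem \ref{thm:tools}(b)) shows that $X$ a.s.\ never leaves $E$.

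The paths that leave $E$ form an analytic, hence universally measurable, set. It is null for every admissible law, and its complement is stable under shifts. We remove it from $\Omega$. By \eqref{eq:SMP} with $Q=\PP_z$ and by Proposition \ref{prop:right}, $(X,(\PP_z)_{z\in E})$ is a conservative right process on $E$, and the first part of (ii.2) holds. Assertions (ii.3), (ii.5) and the first part of (ii.4) are contained in Step 1.

\medskip
\noindent{\bf Step 5: The marginals.}
Let $\eta$ be the law of $(t,Z(t))_{t\geq0}$, with $Z$ from Lemma \ref{lem:lift}(b). Since $\EE_\eta[A]=\mb(V)<\infty$, this law is carried by $\Omega$ and is admissible. Step 4 with $Q=\eta$ and $\tau=s\geq0$ gives
\[
(\delta_s\otimes\mu_s)(E)=1\qquad\text{and}\qquad\PP_{\delta_s\otimes\mu_s}=\eta\circ\theta_s^{-1}.
\]
This proves (ii.1) and the rest of (ii.4).

Let $\nu_s\leq c\mu_s$ be as in (ii.6). The law $\PP_{\delta_s\otimes\nu_s}$ is a mixture of admissible laws and is bounded by $c\,\eta\circ\theta_s^{-1}$. So it is admissible, and under it $(X_2(t-s))_{t\in[s,N)}$ solves the martingale problem and has dominated marginals.

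For $r<N$, let $\mathcal C_r$ now be the set of laws of all solutions of the martingale problem on $[r,N)$ with dominated marginals. Taking expectations in \eqref{eq:MP}, we see that the marginals of such a law form a dominated probability solution. Thus $\Hdom$ gives condition (b) of Lemma \ref{lem:ind}. Condition (a) holds because conditioning on $G$ preserves the martingale property after time $t$ and multiplies the domination constant by $1/Q(G)$. This proves (ii.6).

\medskip
\noindent{\bf Step 6: The generator.}
For Borel $f\geq0$, (ii.4) gives $\mb(P_tf)=\int_t^\infty\mu_s(f(s,\cdot))\,ds\leq\mb(f)$. By Jensen's inequality, $P_t$ induces a Markov contraction on each $L^p(\mb)$. If $f\in C_c(S_N)$ with $N<\infty$, then $|P_tf|\leq\|f\|_\infty1_{S_N}$, and $P_tf\to f$ pointwise on $E$ as $t\to0$. Since such $f$ are dense, the semigroup is strongly continuous on $L^p(\mb)$ for $p<\infty$. By Fubini's theorem its resolvent is represented by the kernels $U_\alpha$. For Borel $f\geq0$ the function $U_\alpha f$ is $\alpha$-excessive, hence finely continuous. This completes (ii.2).

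For $\varphi\in C_c^\infty(S)$, (ii.5) gives $P_t\varphi-\varphi=\int_0^tP_r\Lb\varphi\,dr$. So $\Lb_1$ extends $(\Lb,C_c^\infty(S))$. By Lemma \ref{lem:dense}, $(1-\Lb)C_c^\infty(S)$ is dense in $L^1(\mb)$, so $C_c^\infty(S)$ is a core for $\Lb_1$. Generators of contraction semigroups are maximal dissipative, and (i.1) follows.

Finally, let $(T^N_t)$ be as in (i.2) and let $\varphi\in C_c^\infty(S_N)$. Given $\varepsilon\in(0,N)$, choose $\psi\in C_c^\infty((0,N)\times\R^d)$ equal to $\varphi$ for $t\geq\varepsilon/2$. Then $\overline U^N_\alpha(\alpha-\Lb)\psi=\psi$, while $\overline U^N_\alpha(\alpha-\Lb)(\varphi-\psi)=0$ a.e.\ on $S_N\setminus S_\varepsilon$ by \eqref{eq:causal}. As $\varepsilon$ is arbitrary,
\[
\overline U^N_\alpha(\alpha-\Lb)\varphi=\varphi=\overline U_\alpha(\alpha-\Lb)\varphi\qquad\text{a.e. on }S_N .
\]
By Lemma \ref{lem:dense}, the two resolvents agree on $L^1(S_N,\mb)$. This space contains $L^p(S_N,\mb)$ because $\mb(S_N)=N$. This proves (i.2) and the theorem. \qed

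\section{Right processes for nonlinear Fokker-Planck equations}\label{s:nonlinear}

Suppose now that the coefficients $a(t,x,\nu)$ and $b(t,x,\nu)$ also depend on $\nu\in\mathcal P(\R^d)$. A curve $\mu=(\mu_t)_{t\geq0}$ solves the nonlinear Fokker-Planck equation if the frozen coefficients $a(t,x,\mu_t)$ and $b(t,x,\mu_t)$ are Borel in $(t,x)$, and $\mu$ is a probability solution for them. A weak solution of the corresponding McKean-Vlasov equation is a solution of the martingale problem whose coefficients are frozen at its own marginals. The next statement corresponds to \cite[Theorem 5.4]{BCR}.

\begin{coro}
Let $\mu$ solve the nonlinear equation, and assume $\Hdom$ for the frozen coefficients. Then Theorem \ref{thm:main} holds for these coefficients. Under $\PP_{\delta_0\otimes\mu_0}$, the process $X_2$ is, in law, the only weak solution of the McKean-Vlasov equation with marginals $(\mu_t)$. For every finite $(\cf_t)$-stopping time $\tau$, every $t\geq0$ and every bounded Borel $f$ on $S$,
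\[
\EE_{\delta_0\otimes\mu_0}\big[f(\tau+t,X_2(\tau+t))\mid\cf_\tau\big]=P_tf(\tau,X_2(\tau)).
\]
\end{coro}

\begin{proof}
Use (ii.4) and (ii.6) with $s=0$, and the strong Markov property of $X$.
\end{proof}

By (ii.6), uniqueness also holds among all solutions of the frozen martingale problem with initial law $\mu_0$ and dominated marginals. We make no claim about other solutions of the nonlinear equation, since the hypotheses involve the coefficients only along $\mu$.

\section{Standard facts on measurability and right processes}\label{s:tools}

If $\Omega$ is a standard Borel space, then so is $\mathcal P(\Omega)$, and $Q\mapsto\EE_Q[F]$ is Borel for every Borel $F\geq0$ \cite[Section 17.E]{Ke95}. In (b)--(d) below, the filtration satisfies the usual conditions.

\begin{thm}\label{thm:tools}
\begin{enumerate}
\item[(a)] {\rm\cite[Corollary 15.2]{Ke95}} An injective Borel map, defined on a Borel subset of a standard Borel space and with values in another such space, has a Borel image and a Borel inverse.
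\item[(b)] {\rm\cite[IV.84--87]{DM}} Let $\Gamma$ be an optional set such that $(\tau(\omega),\omega)\notin\Gamma$ a.s.\ for every bounded stopping time $\tau$. Then a.s.\ $(t,\omega)\notin\Gamma$ for all $t$.
\item[(c)] {\rm\cite[VI.47]{DM}} The optional projection of a bounded right-continuous measurable process is a.s.\ right-continuous.
\item[(d)] {\rm\cite[VI.18]{DM}} The limit of an increasing sequence of non-negative right-continuous supermartingales is a.s.\ right-continuous.
\end{enumerate}
\end{thm}

The {\it fine topology} of a Markov process is the topology generated by its $\alpha$-excessive functions, $\alpha>0$. As in \cite{BCR}, a normal Markov process is a {\it right process} if the following hold: its filtration is augmented and right-continuous; its Borel $\alpha$-excessive functions are a.s.\ right-continuous along paths; and its paths are right-continuous in a Lusin topology which is coarser than the fine topology and generates the $\sigma$-algebra of the state space. The next criterion is classical (see \cite[Section 7]{Sh88}), and we recall the argument.

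\begin{prop}\label{prop:right}
Let $E$ be a Borel subset of a Polish space, and let $X$ be the coordinate process on a shift-stable set of continuous paths $[0,\infty)\to E$. Let $(\PP_z)_{z\in E}$ be a Borel family of laws on this set with $\PP_z(X(0)=z)=1$. Assume that \eqref{eq:SMP} holds for each $Q=\PP_z$ and each bounded $(\cf^Q_t)$-stopping time. Then $X$, with its augmented natural filtration, is a right process, and $P_tg$ is finely continuous for all $g\in C_b(E)$ and $t\geq0$.
\end{prop}

\begin{proof}
Integrating over $z$ and truncating, we obtain the strong Markov property relative to $(\cf^0_{t+})$ under every initial law. Hence the augmented filtration is right-continuous, and the property extends to its stopping times \cite[Section I.8]{BG68}.

Let $g\in C_b(E)$ and let $f$ be bounded and Borel. The processes $r\mapsto P_tg(X(r))$ and $r\mapsto U_\alpha f(X(r))$ are Borel functions of $X$, hence optional. By the strong Markov property they are the optional projections of the bounded continuous processes
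\[
r\mapsto g(X(r+t))\qquad\text{and}\qquad r\mapsto\int_0^\infty e^{-\alpha v}f(X(r+v))\,dv .
\]
So they are a.s.\ right-continuous by Theorem \ref{thm:tools}(c). A Borel $\alpha$-excessive function is an increasing limit of potentials $U_\alpha f_n$ with $f_n\geq0$ bounded and Borel \cite[II.2.6]{BG68}. It is a.s.\ right-continuous along paths by Theorem \ref{thm:tools}(d), applied to the supermartingales $e^{-\alpha r}U_\alpha f_n(X(r))$.

Finally, a Borel function which is a.s.\ right-continuous along paths is finely continuous; see \cite[II.4.8]{BG68} and \cite[Section 10]{Sh88}. This applies to $P_tg$. The case $t=0$ shows that the topology of $E$ is coarser than the fine topology.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am04} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, {\it Invent. Math.} 158 (2004), 227--260.

\bibitem{ACF17} L. Ambrosio, M. Colombo, A. Figalli, On the Lagrangian structure of transport equations: the Vlasov-Poisson system, {\it Duke Math. J.} 166 (2017), 3505--3568; arXiv:1412.3608.

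\bibitem{BaRo20} V. Barbu, M. R\"ockner, From nonlinear Fokker-Planck equations to solutions of distribution dependent SDE, {\it Ann. Probab.} 48 (2020), 1902--1920.

\bibitem{BCR} L. Beznea, I. C\^{i}mpean, M. R\"ockner, Regularization of the superposition principle: Potential theory meets Fokker-Planck equations, arXiv:2603.05174 (2026).

\bibitem{BG68} R. M. Blumenthal, R. K. Getoor, {\it Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{BDR11} V. I. Bogachev, G. Da Prato, M. R\"ockner, Uniqueness for solutions of Fokker-Planck equations on infinite dimensional spaces, {\it Comm. Partial Differential Equations} 36 (2011), 925--939; arXiv:1003.4117.

\bibitem{BRS21} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, On the Ambrosio-Figalli-Trevisan superposition principle for probability solutions to Fokker-Planck-Kolmogorov equations, {\it J. Dynam. Differential Equations} 33 (2021), 715--739.

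\bibitem{DM} C. Dellacherie, P.-A. Meyer, {\it Probabilities and Potential} and {\it Probabilities and Potential B}, North-Holland, 1978 and 1982.

\bibitem{Do64} R. G. Douglas, On extremal measures and subspace density, {\it Michigan Math. J.} 11 (1964), 243--246.

\bibitem{EK86} S. N. Ethier, T. G. Kurtz, {\it Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fi08} A. Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, {\it J. Funct. Anal.} 254 (2008), 109--153.

\bibitem{FOT11} M. Fukushima, Y. Oshima, M. Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Ke95} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{ReRo} M. Rehmeier, M. R\"ockner, On nonlinear Markov processes in the sense of McKean, arXiv:2212.12424.

\bibitem{Sh88} M. Sharpe, {\it General Theory of Markov Processes}, Academic Press, 1988.

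\bibitem{St04} W. Stannat, Time-dependent diffusion operators on $L^1$, {\it J. Evol. Equ.} 4 (2004), 463--495.

\bibitem{SV79} D. W. Stroock, S. R. S. Varadhan, {\it Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Tr16} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, {\it Electron. J. Probab.} 21 (2016), no. 22, 1--41.

\end{thebibliography}

\end{document}
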